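# The paths left unwatched in a museum: exact solution and a complete devil's staircase for partial vertex covers of random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the vertex cover model of Weigt and Hartmann on random graphs of average connectivity $c\le e$, for every size of the cover set and at every temperature. The known threshold is the point where the resulting ground-state energy vanishes. Below it the energy has a linear piece for each rational slope $\le -1$, and these pieces fill the uncoverable phase up to a set of measure zero. The piece next to the threshold is calculated explicitly. Beyond this piece, the solution stays exact in a range of connectivities above $e$. All results are proved. They rest on a comparison inequality: no repulsive recursion on a Poisson tree remembers its boundary longer than leaf removal does.

**Keywords:** phase transitions, classical statistical mechanics, combinatorics.

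---

Suppose that the budget of an open-air museum has been cut. Its guards stand at crossroads and watch the adjoining paths, and there are no longer enough of them. How many paths must be given up, and where should the remaining guards stand? The first dismissals cost one path each. Later ones cost more, and are best made in groups, together with a rearrangement of the other guards. We will see that in a large random park the marginal cost of a dismissal runs through every rational number $\ge1$, and is rational for almost every staffing level.

Weigt and Hartmann [1] found the transition at which complete surveillance becomes impossible, and left the interior of the two phases as an open question. They wrote down the replica symmetric equations at positive temperature in [2]. Dote and Hukushima [3] analyzed the same cost function by replica and cavity methods, with a chemical potential in place of a fixed number of guards. They observed that the density of guards can jump at every rational value of this parameter, and that softening the constraints appears to enlarge the replica symmetric region. Related calculations exist for linear programming relaxations [4]. These works assume replica symmetry and do not prove it.

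In this letter we first recall the model and the rigorous results, and state the solution. We then prove a general comparison inequality, and derive from it the free energy and an algorithm for nearly optimal partial covers. Finally we determine the fine structure of the uncoverable phase and continue the solution past $c=e$.

Let $G=G_{N,c/N}$ have $N$ vertices, each pair being joined independently with probability $c/N$. A partial cover is described by its set $I$ of *uncovered* vertices. Its energy $H(I)$ is the number of edges with both ends in $I$. For a fraction $x\in(0,1)$ of covered vertices put

$$Z=\sum_{|I|=N-\lfloor xN\rfloor}e^{-H(I)/T},\qquad f(c,x,T)=-\lim_{N\to\infty}\frac TN\ln Z .$$

At $T=0$ we read $-T\ln Z$ as the minimum of $H$, and write $e_{gs}(c,x)=f(c,x,0)$. Limits of random quantities as $N\to\infty$ are taken in probability.

The main result of [1] is that, for $c\le e$, the energy vanishes precisely when $x$ is at least

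$$x_c(c)=1-\frac{2W+W^2}{2c},\qquad We^W=c. \tag{1}$$

This formula follows rigorously from leaf removal [5,6]. That reduction is no longer valid when edges may stay uncovered. Gamarnik, Nowicki and Swirszcz [7] solved the weighted independent set problem under the hypothesis that the second iterate of its cavity recursion has a unique fixed point, and verified it for exponential weights when $c\le2e$. For the hard-core gas, decay of correlations is known below the fugacity $c^c/(c-1)^{c+1}$ [8]. Interpolation gives the existence of $x_c(c)$ for all $c$ [9], and hierarchical variational formulas have recently been proved for several diluted models [10]. None of these results shows that replica symmetry holds in the uncoverable phase.

To state the solution we introduce a chemical potential $\mu$ and set

$$\Omega_G(\mu,T)=T\ln\sum_{I}e^{(\mu|I|-H(I))/T}.$$

Let $\ell(h)=T\ln(1+e^{h/T})$ and $\phi(h)=\ell(h)-\ell(h-1)$. The function $\phi$ is nondecreasing with values in $[0,1]$. At $T=0$, $\Omega_G$ is a maximum, $\ell(h)=h_+$ and $\phi(h)=\min(1,h_+)$. The replica symmetric equation for the law of a message $z$ is

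$$z\overset{d}{=}\phi(h),\qquad h=\mu-\sum_{i=1}^{d}z_i , \tag{2}$$

where $d$ is Poisson with mean $c$ and the $z_i$ are independent copies of $z$. With one more independent copy $\tilde z$, define

$$\Phi(c,\mu,T)=\mathbb E\,\ell(h)+\frac c2\,\mathbb E\,[\ell(h)-\ell(h-\tilde z)]. \tag{3}$$

**Result 1.** *Let $0<c\le e$. For all real $\mu$ and all $T\ge0$, Eq. (2) has a unique solution and $\Omega_G/N\to\Phi$. For all $x\in(0,1)$,*

$$f(c,x,T)=\sup_\mu\,[\mu(1-x)-\Phi(c,\mu,T)]. \tag{4}$$

For $T=0$ and $0<\mu\le1$, the solution is $z=\mu$ with probability $W/c$ and $z=0$ otherwise. Then $\Phi=(1-x_c)\mu$, and (1) is recovered. The uncoverable phase corresponds to $\mu\ge1$.

**Result 2.** *Let $0<c\le e$.*

*(a) For every rational $\mu\ge1$ there is an interval $J_\mu$ of positive length on which $e_{gs}(c,x)=\mu(1-x)-\Phi(c,\mu,0)$.*

*(b) These intervals have disjoint interiors, and their lengths add up to $x_c(c)$.*

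*(c) On $J_1=[x_1(c),x_c(c)]$ we have $e_{gs}=x_c-x$, and*

$$x_c-x_1=\frac{\omega\,(1+\omega+y_1)}{2c}. \tag{5}$$

*Here $y_j=\pi^{-1}\int_0^\pi y(\theta)\cos j\theta\,d\theta$, and $\omega>0$ and $y(\theta)\in[0,1]$ are uniquely determined by*

$$ye^{-y}=W^2e^{-W^2-2\omega(1-\cos\theta)},\qquad \omega=W^2e^{\,y_0-W^2-2\omega}. \tag{6}$$

*(d) For each $x<x_1(e)$ there are $c^*>e$ and $1<\mu_1<\mu_2$ such that (4) remains true at $T=0$ for $e\le c\le c^*$. The supremum is then taken over $[\mu_1,\mu_2]$, where (2) still has a unique solution.*

Thus $-\partial_xe_{gs}$ is a complete devil's staircase in the sense of [11]. Parts (a) and (d) confirm the two observations of [3]. At $\mu=p/q$ the messages are multiples of $1/q$, so (2) reduces to $q$ scalar equations. By (b), such a finite system gives the energy at almost every $x<x_c$.

Both results come from a statement that does not refer to vertex covers. Consider a Galton–Watson tree with Poisson($c$) offspring and i.i.d. vertex labels $\xi$. Each vertex sends its parent a message $g(\xi;z_1,\dots,z_d)\in[0,\infty)$, a measurable function which is symmetric in the messages of its children. We call the rule *repulsive* if $g$ is nonincreasing in each $z_i$, and a child sending $0$ has the same effect as no child.

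Let $z^{(n)}$ be the message of the root when all vertices at depth $n$ send $0$. As usual for decreasing recursions [7,12],

$$0=z^{(0)}\le z^{(2)}\le\dots\le z^{(3)}\le z^{(1)},$$

and arbitrary messages at depth $n+1$ produce a root message between $z^{(n)}$ and $z^{(n+1)}$. Put $F_n(t)=c\,\mathbb P(z^{(n)}>t)$. We compare this with the leaf removal sequence of Karp and Sipser [5], given by $w_0=0$ and $w_{n+1}=ce^{-w_n}$.

**Result 3.** *For every repulsive rule, every $c>0$ and every $n\ge1$,*

$$\sup_{t\ge0}|F_{n+1}(t)-F_n(t)|\le\delta_n:=|w_{n+1}-w_n|. \tag{7}$$

Equality holds for the rule that sends $1$ if all incoming messages vanish, and $0$ otherwise. The proof has three steps.

*(i)* The positive messages entering a vertex form a Poisson process. We specify it by its tail $F(t)$, the mean number of points above $t$, and write $\mathbb P_F$ for its law together with the label. An event $A=\{g>t\}$ becomes less likely when $F$ increases. Indeed, all these processes can be obtained from one unit-rate process by applying the generalized inverse of $F$.

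For $a>0$ the process is the union of two independent ones: a *top part* with tail $\min(a,F)$ and a *remainder* with tail $(F-a)_+$. The top part consists of $K$ i.i.d. points, where $K$ is Poisson with mean $\beta=\min(a,F(0))$. We call this splitting at level $a$.

*(ii)* Suppose that $0<a<b$, that $e^{b-a}\le r:=b/a$, and that two tails satisfy

$$F^-\le F^+\le\min(rF^-,\;F^-+b-a). \tag{8}$$

Split $F^-$ at level $a$. The right side of (8) equals $F^-+(r-1)\min(a,F^-)$. It therefore describes the process of $F^-$ with the mean of $K$ raised from $\beta$ to $r\beta$.

The likelihood ratio of this change is $r^Ke^{-(r-1)\beta}$. It is always at least $e^{-(b-a)}$, and it is at least $1$ when $K\ge1$. So probability is lost only at $K=0$, where the loss is $e^{-\beta}-e^{-r\beta}$. The derivative of this loss in $\beta$ is $e^{-\beta}(re^{-(r-1)\beta}-1)$, which is nonnegative for $\beta\le a$. Hence

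$$\begin{aligned}\mathbb P_{F^-}(A)&\le e^{b-a}\,\mathbb P_{F^+}(A),\\ \mathbb P_{F^-}(A)-\mathbb P_{F^+}(A)&\le(e^{-a}-e^{-b})\,\mathbb P_{F^-}(A\mid K=0).\end{aligned}\tag{9}$$

*(iii)* Let $a_n<b_n$ be the numbers $w_n,w_{n+1}$ in increasing order. Then $a_{n+1}=ce^{-b_n}$ and $b_{n+1}=ce^{-a_n}$. The intervals $[a_n,b_n]$ are nested, so

$$e^{b_n-a_n}=b_{n+1}/a_{n+1}\le b_n/a_n .$$

We claim that $F_n$ and $F_{n+1}$, taken in increasing order, satisfy (8) with $(a,b)=(a_n,b_n)$. For $n=1$ this follows from $F_1\le c$ and $F_2\ge e^{-c}F_1$, since the root is childless with probability $e^{-c}$. If the claim holds for $n$, then (9) multiplied by $c$ gives it for $n+1$. This proves (7). ∎

The second iterate of $w\mapsto u=ce^{-w}$ has derivative $cue^{-u}\le c/e$, with equality at one point at most. For $c\le e$ it therefore has a single fixed point, and $\delta_n\to0$. By (7), the even and odd messages then have the same limit almost surely. For continuous $g$ the law of this limit solves the distributional recursion. Every fixed point of the second iterate is squeezed between the laws of $z^{(n)}$ and $z^{(n+1)}$, so there is no other. The choice $g=(\xi-\sum z_i)_+$ shows, in passing, that the hypothesis of [7] holds for *every* weight distribution when $c\le e$.

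We now prove Result 1. The rule (2) is repulsive and continuous, which gives existence and uniqueness. Let $h_n=\mu-\sum_iz_i^{(n-1)}$, so that $z^{(n)}=\phi(h_n)$. Since messages lie in $[0,1]$, integrating (7) gives

$$\mathbb E|h_{n+1}-h_n|\le\delta_{n-1}\qquad(n\ge2) \tag{10}$$

uniformly in $\mu$ and $T$. In particular the limiting field $h$ depends continuously on $\mu$ in $L^1$. We will use the standard fact that the statistics of balls of fixed radius in $G$ converge to those of the Poisson tree, the balls around two given vertices becoming disjoint and independent.

*(i)* Let $h_G(v)$ be the difference between the values of $\Omega_G$ restricted to $v\in I$ and to $v\notin I$. Suppose that the ball of radius $n+1$ around $v$ is a tree, and fix all states at distance at least $n+1$. The conditional field is computed by the tree recursion, with message $1$ from an uncovered boundary vertex and $0$ from a covered one. It thus lies between $h_n$ and $h_{n+1}$. The unconditioned field lies between the extreme conditional ones. Hence $h_G(v)$ converges in law to $h$.

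*(ii)* We use the cavity scheme of [13]. Passing from $G_{N,c/(N+1)}$ to $G_{N+1,c/(N+1)}$ adds a vertex $v$ and raises $\Omega$ by $\ell(h_G(v))\in[0,\ell(\mu)]$. The mean increase tends to $\mathbb E\ell(h)$.

Passing from $G_{N,c/N}$ to $G_{N,c/(N+1)}$ raises $\mathbb E\Omega$ by

$$\binom N2\int_{c/(N+1)}^{c/N}\mathbb E_p[\Omega_{G-12}-\Omega_{G+12}]\,dp ,$$

where $p$ is the edge probability and $G\pm12$ is the graph with or without the edge $\{1,2\}$. Given the states outside two disjoint tree balls, the vertices $1$ and $2$ are independent in $G-12$, with fields $h^{1},h^{2}$. The edge then costs $\ell(h^{1})-\ell(h^{1}-\phi(h^{2}))$, a bounded Lipschitz function of the fields. By the same squeezing as in (i), the integral tends to the second term of (3).

The increments of $\mathbb E\Omega$ in $N$ therefore tend to $\Phi$, and $\mathbb E\Omega/N\to\Phi$. One edge changes $\Omega$ by at most $1$, so its variance is at most $cN/2$ by the Efron–Stein inequality. Thus $\Omega_G/N\to\Phi$.

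*(iii)* For $T>0$ we have $\partial_\mu\Omega_G=\sum_v\ell'(h_G(v))$, with $h_G(v)\le\mu$. Dominated convergence gives

$$\Phi(c,\mu,T)=\int_{-\infty}^{\mu}\mathbb E\,\ell'(h(s))\,ds , \tag{11}$$

where $h(s)$ is the field at chemical potential $s$. The integrand is continuous and runs from $0$ to $1$, so we can choose $\mu$ with $\partial_\mu\Phi=1-x$.

Put $k=N-\lfloor xN\rfloor$. Clearly $T\ln Z\le\Omega_G-\mu k$. Conversely, fix $\epsilon>0$. By differentiability of $\Phi$ and Chernoff's bound, with high probability half of the Gibbs weight lies on sets whose size is within $\epsilon N$ of $k$. Change each of them into a set of size $k$ by altering at most $\epsilon N$ vertices. This map is at most $\sum_{j\le\epsilon N}\binom Nj$ to one. It changes $H$ by at most

$$\Big(\epsilon N\sum_v\deg(v)^2\Big)^{1/2}=O(\sqrt\epsilon\,N). \tag{12}$$

Letting $\epsilon\to0$ proves (4) for $T>0$. Both $T\ln Z$ and $\Omega_G$ are within $NT\ln2$ of their values at $T=0$, so (4) holds there too. ∎

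Although the enumeration used in [1] needs exponential time in the uncoverable phase, nearly optimal partial covers can be found and certified in polynomial time. The certificate uses the bipartite double cover $\tilde G$, as in [14]. It has vertices $(v,1)$ and $(v,2)$, and $(u,1)$ is joined to $(v,2)$ whenever $uv$ is an edge. Taking two copies of $I$ shows that

$$H(I)\ge\mu|I|-\tfrac12\Omega_{\tilde G}(\mu,0). \tag{13}$$

Reversing the states on one side makes the interaction on $\tilde G$ ferromagnetic, so $\Omega_{\tilde G}(\mu,0)$ is computed by a minimum cut [15]. Tree balls of $G$ lift to identical balls of $\tilde G$. The derivation of (11) therefore gives $\Omega_{\tilde G}/2N\to\Phi$, first for $T>0$ and then for $T=0$.

To construct a cover, give vertex $v$ the chemical potential $\mu+\epsilon\xi_v$, with $\xi_v$ independent and uniform on $[0,1]$. The rule is still repulsive, and now $h$ has no atoms. Thus $\mathbb P(h>0)$ is continuous in $\mu$, and we tune it to $1-x$. The perturbed optimum is $\{v:h_G(v)>0\}$. By step (i) it differs from the locally computed set $\{v:h_n(v)>0\}$ on a fraction of vertices that vanishes as $n\to\infty$. Take $n$ large, adjust the size of the latter set to $k$, and use (12). With high probability the result satisfies

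$$H(I)\le\mu k-\Omega_G(\mu,0)+2\epsilon N, \tag{14}$$

which matches (13) up to $3\epsilon N$.

We turn to Result 2. From now on $T=0$, and we write $\Phi(\mu)$ for the convex function $\Phi(c,\mu,0)$. By (4), the interval on which $e_{gs}$ has slope $-\mu$ is

$$J_\mu=[1-\Phi'(\mu+),\,1-\Phi'(\mu-)].$$

These intervals have disjoint interiors. We need the following expression for the slope of $\Phi$: *at rational $\mu$,*

$$\Phi'(\mu-)\le\rho(\mu):=\mathbb P(h>0)+\tfrac12\mathbb P(h=0)\le\Phi'(\mu+). \tag{15}$$

Indeed, the ground states of a ferromagnet are closed under pointwise maximum. So $\tilde G$ has an optimal set consisting of the vertices with $h_{\tilde G}\ge0$ on the first side and those with $h_{\tilde G}>0$ on the second. Its size is a subgradient of $\Omega_{\tilde G}$. At $\mu=p/q$ all fields are multiples of $1/q$, so their convergence in law shows that the mean size divided by $2N$ tends to $\rho(\mu)$. The subgradient inequality passes to the limit, which gives (15).

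Part (a) is due to finite components. Every finite tree occurs as a component of $G$ with positive density, and $\Omega_G$ is a sum of convex functions over components. It is therefore enough to find a tree whose $\Omega$ has a kink at a given rational $\mu_0\ge1$. A single edge serves for $\mu_0=1$, and a star with $\mu_0$ leaves serves for larger integers.

Otherwise write $\mu_0=p/q$ in lowest terms, put $l=\lfloor\mu_0\rfloor$, and let $\mu$ be close to $\mu_0$. Leaves send $1$. We build rooted trees $B_1,\dots,B_q$ with root fields

$$t_j(\mu)=j\mu-\lfloor j\mu_0\rfloor .$$

The tree $B_1$ is a star with $l$ leaves. For $j<q$ we have $0<t_j<1$, so a vertex whose children are $B_j$, $B_1$ and $l-1$ leaves sends $1-t_j$. Attaching it to a new root with $\lfloor\mu_0-1+t_j(\mu_0)\rfloor$ further leaves gives $B_{j+1}$. Finally, $\Omega_{B_q}$ is the sum of $(q\mu-p)_+$ and the convex function belonging to $B_q$ without its root. It has the required kink. ∎

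Part (b) must also control the giant component, where arbitrarily large groups of guards could rearrange. The idea is to follow the field of one vertex as a function of $\mu$. We show that its derivative is square integrable, and that for arithmetic reasons it can then change sign only finitely often. Fix $\mu_0>1$.

*(i)* At $c=e$ we need a little slack. A vertex with at most one positive input sends a positive message. Hence the limiting tail $F$ at $\mu_0$ obeys $F(0)\ge e^{1-F(0)}(1+F(0))$, which forces $F(0)>1$. So $F_{n_0}(t_0)>1+\tau$ for some $t_0,\tau>0$ and some even $n_0$.

This strict inequality persists for $(c,\mu)$ near $(e,\mu_0)$, and $F_n\ge F_{n_0}$ for all $n\ge n_0$. After splitting $F_n$ at any level $\le1$, the remainder thus contains at least a Poisson($\tau$) number of messages above $t_0$. They add up to more than $\mu_0+1$ with probability at least some $\eta>0$. Throughout this neighborhood, for $n\ge n_0$,

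$$\mathbb P(h_{n+1}>0\mid K=0)\le1-\eta . \tag{16}$$

For $c<e$ we simply take $\eta=0$. In both cases we can choose $m\in(0,1)$ with

$$\kappa:=\max\{m,\;ce^{-m}(1-\eta)\}<1 .$$

*(ii)* Put $\psi_n(t)=\min(m,F_n(t))$ for $0<t<1$, and $\psi_n=0$ elsewhere. Split $F_n$ at level $m$, and let $\nu$ be the intensity of the top part, of mass $\beta\le m$. We use Mecke's formula [16], which states that $\mathbb E\sum_{z\in\Pi}u(z,\Pi)=\int\nu(dz)\,\mathbb E\,u(z,\Pi\cup\{z\})$ for a Poisson process $\Pi$ of intensity $\nu$ and $u\ge0$. For $0<s<1$ and $A=\{h_{n+1}>s\}$ it gives

$$\begin{aligned}\mathbb E\,\psi_n(h_{n+1}-s)&\le\int\nu(dz)\,[\mathbb P(h_{n+1}>s)-\mathbb P(h_{n+1}-z>s)]\\&=\mathbb E[(\beta-K)1_A]\le\beta\,\mathbb P(A,\,K=0).\end{aligned}$$

Multiplied by $c$, the last term is at most $mF_{n+1}(s)$. By (16) it is also at most $cme^{-m}(1-\eta)$. It is therefore at most $\kappa\psi_{n+1}(s)$.

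A childless vertex sends $1$, so $\psi_n\ge\psi_*:=\min(m,ce^{-c})$ on $(0,1)$. By (7), $\psi_{n+1}/\psi_n\to1$ there uniformly. Hence there is $\kappa_1<1$ such that

$$c\,\mathbb E\,\psi_{n+1}(h_{n+1}-s)\le\kappa_1\psi_n(s),\qquad0<s<1, \tag{17}$$

for all large $n$, uniformly for $\mu$ in a short closed interval $\Lambda\subset(1,\infty)$ around $\mu_0$.

*(iii)* On a fixed tree, $h_n(\mu)$ is continuous and piecewise linear, with integer slopes and intercepts. If it equals $0$ or $1$ at an irrational $\mu$, it is constant nearby. At irrational $\mu$ the slopes $L_n=|\partial_\mu z^{(n)}|$ thus satisfy

$$L_{n+1}=1_{\{0<h_{n+1}<1\}}|h_{n+1}'|,\qquad|h_{n+1}'|\le1+\sum_iL_{n,i},$$

where $i$ runs over the children. Let $M_j(n)=\mathbb E[L_n^j\psi_n(z^{(n)})]$, so that $\mathbb EL_n^j\le M_j(n)/\psi_*$. Expand the sum and its square. For the terms $L_{n,i}^j$ use Mecke's formula and (17), and for the others use $\psi_{n+1}\le1$. For large $n$ this yields

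$$M_1(n+1)\le\kappa_1M_1(n)+1,\qquad M_2(n+1)\le\kappa_1M_2(n)+(1+c\,\mathbb EL_n)^2 .$$

For any fixed $n$, $L_n$ is bounded by the number of vertices up to depth $n$. Both sequences are therefore bounded uniformly on $\Lambda$, and

$$\sup_n\,\mathbb E\int_\Lambda h_n'(\mu)^2\,d\mu<\infty .$$

By Fatou's lemma, almost surely a subsequence of the $h_n$ is bounded in the Sobolev space $H^1(\Lambda)$. Its uniform limit agrees with the limiting field at every rational point, and we call it $h(\mu)$. By lower semicontinuity of the norm it satisfies

$$\mathbb E\int_\Lambda h'^2\,d\mu<\infty,\qquad h(p/q)\in\mathbb Z/q . \tag{18}$$

*(iv)* Let $h$ vanish at both ends of an interval $(u,v)$ but nowhere inside, and suppose that $(u,v)$ contains no integer. Start from the two consecutive integers enclosing it, and subdivide repeatedly at the Farey mediant until the mediant falls in $(u,v)$. This gives Farey neighbors with

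$$\frac{p_1}{q_1}\le u<\frac pq=\frac{p_1+p_2}{q_1+q_2}<v\le\frac{p_2}{q_2}.$$

The distances from $p/q$ to $u$ and $v$ are at most $1/(qq_1)$ and $1/(qq_2)$, while $|h(p/q)|\ge1/q$. By the Cauchy–Schwarz inequality,

$$\int_u^vh'^2\,d\mu\ge\frac{qq_1+qq_2}{q^2}=1 .$$

By (18), the number of components of $\{h\ne0\}$ in $\Lambda$ therefore has finite mean.

Their endpoints inside $\Lambda$ are rational. An irrational endpoint $u$ would be approached from within the component by continued fraction convergents $p/q$, with $|p/q-u|<q^{-2}$. The integral of $h'^2$ between $u$ and $p/q$ would be at least $1$ on arbitrarily short intervals, contradicting integrability.

*(v)* Thus $\frac12(1+\operatorname{sgn}h(\mu))$ is a step function whose jumps are at rational points and have finite mean number. Its expectation is then also the sum of its jumps at rational points. At rational $\mu$ this expectation equals $\rho(\mu)$, so by (15) its one-sided limits are $\Phi'(\mu\pm)$. Hence the measure $\Phi''$ is carried by the rationals near $\mu_0$, and so on all of $[1,\infty)$. Its mass there is $\Phi'(\infty)-\Phi'(1-)=x_c$. This proves (b). ∎

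For part (c) we calculate $\Phi'(1+)$, which by (15) is the limit of $\rho(1+1/q)$ as $q\to\infty$. In this limit the law of $z$ tends to its value at $\mu=1$, concentrated on $\{0,1\}$. Call a message large if it exceeds $1/2$. The number of large inputs of a vertex is Poisson with mean $W+o(1)$.

Let $S/q$ be the sum of the other inputs. It is independent of the large ones and tends to zero in probability. The integer $S$ is compound Poisson, and we write $\lambda_j$ for the intensity of its jumps of size $j\ge1$. Outside events of vanishing probability there are three cases.

*(i)* With no large input, $h>0$, and the vertex sends the large message $\mu-\max(1,S)/q$.

*(ii)* With one large input, $qh=Y:=\max(1,\tilde S)-S$, where $\tilde S$ is an independent copy of $S$. The vertex sends the small message $Y_+/q$.

*(iii)* With two or more large inputs, $h<0$, and the vertex sends $0$.

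The first two cases have limiting probabilities $W/c$ and $W^2/c$. Put $P_0=\mathbb P(S=0)$ and $\omega=W^2P_0^2$. Then, up to a total error $o(1)$ over all $j\ge1$,

$$\lambda_j=W^2\,\mathbb P(Y=j)=W^2\,\mathbb P(\tilde S-S=j)+\omega\,1_{\{j=1\}}. \tag{19}$$

Since $\mathbb P(S=1)=\lambda_1P_0$, we also have $\mathbb P(Y=0)=\mathbb P(\tilde S=S)-P_0^2+\lambda_1P_0^2$. The symmetry of $\tilde S-S$ now gives

$$\rho(1+1/q)=1-x_c+\frac{\omega(1+\lambda_1)}{2c}+o(1). \tag{20}$$

Equation (19) is solved by Fourier transformation. The function

$$y(\theta)=W^2|\mathbb Ee^{i\theta S}|^2=W^2\exp\Big[-2\sum_j\lambda_j(1-\cos j\theta)\Big]$$

has coefficients $y_j=W^2\,\mathbb P(\tilde S-S=j)$, and it lies in $[0,1]$ because $W\le1$. Up to errors that vanish uniformly in $\theta$, (19) says that

$$2\sum_j\lambda_j(1-\cos j\theta)=W^2-y(\theta)+2\omega(1-\cos\theta),$$

$$-\ln P_0^2=2\sum_j\lambda_j=W^2-y_0+2\omega,\qquad\lambda_1=\omega+y_1 .$$

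The map $y\mapsto ye^{-y}$ has a continuous inverse on $[0,1]$. Along any subsequence on which $\omega$ converges, $y(\theta)$ therefore converges uniformly, and the limit solves (6). The right side of the second equation in (6) decreases with $\omega$, so the solution is unique. Now (20) gives (5). ∎

As a check, expanding (5) gives $x_c-x_1=\frac12c-c^2+\frac32c^3-\frac{13}6c^4+O(c^5)$. Among trees with at most five vertices, only three allow a guard to be saved at the cost of one edge. They are the single edge, the path with four vertices, and the fork with legs of lengths $1,1,2$. Their total density $\frac12(ce^{-2c}+c^3e^{-4c}+c^4e^{-5c})$ has the same expansion.

It remains to prove (d).

*(i)* Let $(c,\mu)$ be close to $(e,\mu_0)$ with $\mu_0>1$. We allow the perturbation $\epsilon\xi_v$ with small $\epsilon\ge0$, which does not affect the derivation of (16). The even and odd messages converge to two laws that the recursion exchanges. Let $F^-\le F^+$ be their tails and $D=\sup(F^+-F^-)$. By (7), $D\le\inf_n\delta_n$, and this bound tends to zero as $c\to e$.

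Suppose that $D>0$. The process of $F^+$ is dominated by that of $F^-$ together with a Poisson($D$) number of unit messages. Hence $\mathbb P_{F^+}(A)\ge e^{-D}\mathbb P_{F^-}(A)$, which says that $F^+\le e^DF^-$. So (8) holds with $a=D/(e^D-1)<1$ and $b=a+D$, for which $b/a=e^{b-a}$. Since $F^-\ge F_{n_0}$, the bound (16) applies to $F^-$, and (9) gives

$$D\le c(e^{-a}-e^{-b})(1-\eta)\le ce^{-a}(1-\eta)D .$$

For $c$ close to $e$ the number $a$ is close to $1$, and this is impossible. Hence $D=0$. The boundary is again forgotten, so (2) has a unique solution and steps (i) and (ii) of the proof of Result 1 apply.

*(ii)* Given $x<x_1(e)$, choose $1<\mu_1<\mu_2$ with $\Phi'(\mu_1+)<1-x<\Phi'(\mu_2-)$ at $c=e$. By compactness, the conclusion just reached holds on all of $[\mu_1,\mu_2]$ when $c-e$ and $\epsilon$ are small.

For $\epsilon>0$ the perturbed $\mathbb E\Omega/N$ is convex in $\mu$ and lies within $\epsilon+(c-e)/2+o(1)$ of $\Phi(e,\mu,0)$. Its derivative tends to $\mathbb P(h>0)$. If $c-e$ and $\epsilon$ are below a constant depending only on $x$, this probability is therefore less than $1-x$ at $\mu_1$ and greater at $\mu_2$. It is continuous in $\mu$, because $h$ has no atoms and is squeezed between the continuous fields $h_n$ and $h_{n+1}$. So it equals $1-x$ at some intermediate $\mu$, and the construction leading to (14) applies.

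Every set satisfies $H(I)\ge\mu|I|-\Omega_G(\mu,0)$ for every $\mu$. Combining this with (14) and letting $\epsilon\to0$ proves (d). ∎

In summary, the replica symmetric solution of the vertex cover model is exact for all cover sizes and all temperatures up to connectivity $e$. The reason is that leaf removal, which governs the threshold, is the slowest of all repulsive recursions to forget its boundary. The uncoverable phase consists of one coexistence interval for each rational marginal cost, and what remains has measure zero. Throughout this phase, partial covers within $\epsilon N$ of the optimum can be found and certified in polynomial time.

Our argument does not determine $x_c(c)$ itself for $c>e$, and it gives no explicit value of $c^*$ in Result 2(d). Locating the boundary of replica symmetry in the $(c,x)$ plane, and deciding whether the staircase stays complete beyond it, remain open.
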